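\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}{Observation}
\newtheorem{conjecture}{Conjecture}

\newcommand{\bd}{\overrightarrow{\partial}}
\newcommand{\cube}{\overrightarrow{Q_n}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{A resolution of the directed routing conjecture of Chakrabarty and Seshadhri}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be a set of vertices of the directed hypercube. Suppose that $\mu$ of its members, and no more, can be matched to distinct supersets outside $A$, and let $r$ be the least average length of the pairs in such a matching. In 2024, Chakrabarty and Seshadhri conjectured that there are $\Omega(r\mu)$ edge-disjoint directed paths from $A$ to its complement that use each vertex at most $r^2$ times. We show that this is false, and that no other choice of $r$ makes it true. We then prove a replacement. If $\ell_k$ is the increase in the least total length of a matching when its size grows from $k-1$ to $k$, then for every positive integer $r$ there are at least $\sum_{\ell_k<r}\ell_k$ such paths. The number of paths is best possible, and so is the vertex capacity up to a factor of $4$. The proof adapts Pinto's pair of compressions to real-valued functions. It also achieves the purpose of the conjecture, giving a short proof by flows of the robust directed Talagrand inequality, with constant $1/2$.
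\end{abstract}

\section{Introduction}

We write $\PP[n]$ for the power set of $[n]=\{1,\dots,n\}$. The \emph{directed hypercube} $\cube$ has vertex set $\PP[n]$, and an edge from $x$ to $x\cup\{i\}$ whenever $i\notin x$. We shorten $x\cup\{i\}$ to $x+i$ and $x\setminus\{i\}$ to $x-i$, and an edge written as $xy$ or $(x,y)$ always points from $x$ to $y$. The \emph{directed edge boundary} $\bd(A)$ of a set $A\subseteq\PP[n]$ consists of the edges $xy$ with $x\in A$ and $y\notin A$. We study directed paths from $A$ to $A^c$ when the edges and the vertices both have limited capacity.

\subsection{Paths with edge and vertex capacities}

For $c>0$, let $p(A,c)$ be the value of a maximum flow from $A$ to $A^c$ in $\cube$ when every edge has capacity $1$ and every vertex has capacity $c$. That is, $p(A,c)$ is the largest total weight that can be placed on the directed paths from $A$ to $A^c$ so that the paths containing any one edge weigh at most $1$, and those containing any one vertex (possibly as an end) weigh at most $c$. If $c$ is an integer, the integrality theorem for flows shows that $p(A,c)$ is the largest number of edge-disjoint directed paths from $A$ to $A^c$ that use no vertex more than $c$ times. Scaling a flow down gives
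\begin{equation}\label{scaling}
p(A,c)\geq \frac{c}{c'}\,p(A,c')\qquad\text{for } c\leq c'.
\end{equation}

Bollob\'as and Leader \cite{BL} bounded the numbers of edge-disjoint and of vertex-disjoint paths between two sets in terms of the sizes of the sets. Pinto \cite{Pinto} proved their conjectures that, between a down-set and an up-set, the paths may be taken to be directed. For a general set $A$ size is no guide, since no directed path leaves an up-set. The parameter that replaces it comes from monotonicity testing.

A \emph{violating pair} of $A$ is a pair $(s,t)$ with $s\in A$, $t\notin A$ and $s\subset t$, and its \emph{length} is $|t|-|s|$. A \emph{matching} is a set of vertex-disjoint violating pairs, and its length is the sum of their lengths. The \emph{directed volume} $\mu=\mu(A)$ is the largest size of a matching. It equals the least number of vertices that must be added or removed to turn $A$ into an up-set (see \cite{FLNRRS}), and we assume throughout that it is positive. The \emph{separation distance} $\sigma=\sigma(A)$ is the least average length of the pairs in a matching of size $\mu$.

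Goldreich, Goldwasser, Lehman, Ron and Samorodnitsky \cite{GGLRS} proved that $|\bd(A)|=\Omega(\mu)$. Chakrabarty and Seshadhri sharpened this, and used a theorem of Lehman and Ron \cite{LR} to prove a companion bound for vertex-disjoint paths.

\begin{theorem}[Chakrabarty--Seshadhri \cite{CS16}]\label{cs}
For every $A\subseteq\PP[n]$ we have $|\bd(A)|\geq\sigma\mu$ and $p(A,1)=\Omega(\mu/\sigma)$.
\end{theorem}

Thus there is a flow of value $\sigma\mu$ that respects unit edge capacities. Multiplying the second flow by $\sigma^2$, there is also a flow of value $\Omega(\sigma\mu)$ that respects vertex capacities $\sigma^2$. In \cite{CS25}, Chakrabarty and Seshadhri conjectured that one flow can do both. In our notation, their routing conjecture reads as follows.

\begin{conjecture}\label{conj}
For every $A\subseteq\PP[n]$ we have $p(A,\sigma^2)=\Omega(\sigma\mu)$.
\end{conjecture}

The same paper contains a second conjecture, on edge-disjoint systems of paths between two levels of the cube, which we do not address.

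In Section~3.1 we disprove Conjecture~\ref{conj}. The first part of the next theorem shows that it fails by a power of $n$. The second shows that it cannot be saved by changing the definition of $\sigma$.

\begin{theorem}\label{counter}
For each of the following properties, there are arbitrarily large $n$ and sets $A\subseteq\PP[n]$ having that property.
\begin{enumerate}
\item[(a)] $\sigma\geq n^{1/3}/2$ and $p(A,\sigma^2)\leq 20\mu$.
\item[(b)] $p(A,r^2)\leq 16r\mu/\log_2 n$ for every real $r>0$.
\end{enumerate}
\end{theorem}

The obstacle is that one set can contain violations on many different scales. To separate these, let $L_k$ be the least length of a matching of size $k$, for $0\leq k\leq\mu$, and call $\ell_k=L_k-L_{k-1}$ the $k$th \emph{marginal length}. These are positive integers (Lemma~\ref{marginal}), and their average is $\sigma$. We put
\[
\Lambda(r)=\sum_{k:\ \ell_k\leq r}\ell_k .
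\]
Our main theorem, proved in Section~2, says that a flow as in the conjecture does exist on each scale.

\begin{theorem}\label{main}
For every $A\subseteq\PP[n]$ and every positive integer $r$,
\[
p\bigl(A,(r+\tfrac12)^2\bigr)\geq\Lambda(r).
\]
In particular, there are at least $\sum_{\ell_k<r}\ell_k$ edge-disjoint directed paths from $A$ to $A^c$ that use no vertex more than $r^2$ times.
\end{theorem}

Taking $r$ large recovers the bound $|\bd(A)|\geq\sigma\mu$ with no loss. We shall see in Section~3.1 that equality can hold in Theorem~\ref{main}, and that for odd $r$ the capacity cannot be lowered below $(r+1)^2/4$.

It follows that the conjectured flow value is correct once the capacity is set by the size-biased average of the marginal lengths,
\[
\tau=\Bigl(\sum_k\ell_k^2\Bigr)\Big/\Bigl(\sum_k\ell_k\Bigr).
\]
It also follows that both upper bounds in Theorem~\ref{counter} have the smallest possible order.

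\begin{corollary}\label{repair}
For every $A\subseteq\PP[n]$ we have $p(A,\tau^2)\geq\sigma\mu/13$ and $p(A,\sigma^2)\geq\mu/13$. Moreover, $p(A,r^2)\geq r\mu/(2\log_2 (2n))$ for some positive integer $r$.
\end{corollary}

In particular, Conjecture~\ref{conj} holds for sets with $\tau=O(\sigma)$.

\subsection{Directed isoperimetric inequalities}

Suppose that each edge of $\bd(A)$ is assigned to one of its two ends, and let $d(x)$ be the number of edges assigned to $x$. The \emph{robust directed Talagrand inequality} states that $\sum_x\sqrt{d(x)}=\Omega(\mu)$ for every assignment. This directed analogue of an inequality of Talagrand \cite{Tal} underlies the $\widetilde O(\sqrt n)$-query monotonicity tester of Khot, Minzer and Safra \cite{KMS}. They proved it up to a logarithmic factor, which Pallavoor, Raskhodnikova and Waingarten \cite{PRW} removed.

Conjecture~\ref{conj} was proposed as a route to a combinatorial proof of this inequality, which it implies \cite{CS25}. Theorem~\ref{main} serves the same purpose. In Section~3.2 we sum it over all $r$ to obtain the inequality with an explicit constant.

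\begin{theorem}\label{talagrand}
For every $A\subseteq\PP[n]$ and every assignment of the edges of $\bd(A)$ to their ends, $\sum_x\sqrt{d(x)}\geq\mu/2$.
\end{theorem}

The set $A=\{x:1\notin x\}$ shows that $1/2$ cannot be replaced by any constant greater than $1$.

We deduce Theorem~\ref{main} from a statement that does not mention $A$. For a non-negative function $\phi$ on the edges of $\cube$, let $\phi^+(x)$ and $\phi^-(x)$ be the sums of $\phi$ over the edges leaving and entering $x$, and let $\dv\phi=\phi^+-\phi^-$. Call $u:\PP[n]\to\mathbb R$ \emph{admissible} if $u(x)-u(y)\leq1$ for every edge $xy$, and call an edge \emph{tight} if equality holds.

\begin{theorem}\label{flow}
Let $r$ be a positive integer, and let $u:\PP[n]\to[0,r+\frac12]$ be admissible. There is a non-negative function $\phi$ on the edges of $\cube$, vanishing on all edges that are not tight, such that
\begin{enumerate}
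\item[(i)] $\dv\phi(x)-\dv\phi(y)\geq2$ for every tight edge $xy$;
\item[(ii)] $\phi(xy)\leq1$ for every edge $xy$;
\item[(iii)] $\phi^+(x),\phi^-(x)\leq(r+\frac12)^2$ for every vertex $x$.
\end{enumerate}
\end{theorem}

The edge bound comes from Pinto's idea \cite{Pinto} of using two compressions, neither of which need improve a given object, and showing that they do so on average. Johnson \cite[Section~10]{problems} has asked for further applications of this idea, and the split operator of \cite{KMS} is built from the same two operations. The vertex bound comes from a maximum principle. It rests on completing paths of length two to squares, as do the theorems of Lehman and Ron \cite{LR} and Pl\"unnecke \cite{Plu}, and its auxiliary function is in the style of the $P$-functions used for elliptic equations \cite{Sperb}. Divergences that drop by at least a fixed amount along every edge of an acyclic graph appear as the weight gradings of Haiden, Katzarkov, Kontsevich and Pandit \cite{HKKP}. The point of Theorem~\ref{flow} is that the bounds (ii) and (iii) can be imposed as well.

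\section{Compressions and Directed Paths}

If $i,j\notin x$ are distinct, then there are two directed paths from $x$ to $x+i+j$, which together form a \emph{square}. We call a set $H$ of edges \emph{closed} if, whenever it contains one of the two paths of a square, it also contains the other.

\begin{observation}\label{closed}
The tight edges of an admissible function form a closed set.
\end{observation}

Indeed, if one path of a square is tight then the function drops by $2$ along the other path, and so by exactly $1$ along each of its edges.

Fix a closed set $H$. For a function $v:\PP[n]\to\mathbb R$, the \emph{defect} of an edge $xy$ is
\[
e_v(xy)=2-v(x)+v(y).
\]
We want a function for which no edge of $H$ has positive defect. Given $i\in[n]$, for each $x$ with $i\notin x$ let
\[
\delta(x)=\begin{cases}\max\{e_v(x,x+i),0\}&\text{if }(x,x+i)\in H,\\ 0&\text{otherwise.}\end{cases}
\]
The positive defects in direction $i$ can be removed by lowering the upper ends of the edges, or by raising their lower ends. This gives two compressions, defined for $i\notin x$ by
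\begin{align*}
C_iv(x)&=v(x), & C_iv(x+i)&=v(x+i)-\delta(x),\\
D_iv(x)&=v(x)+\delta(x), & D_iv(x+i)&=v(x+i).
\end{align*}
If $H$ contains every edge, $v$ is the indicator function of a set, and the $2$ in the definition of the defect is replaced by $0$, these are the compressions of \cite{Pinto}.

\subsection{Edge capacities}

For $\eps>0$, let $\psi(z)=\eps\exp(z/\eps)$, and define the \emph{energy}
\[
E(v)=\frac12\sum_x v(x)^2+\sum_{xy\in H}\psi\bigl(e_v(xy)\bigr).
\]
The function $\psi$ is increasing and convex, and $\psi'(z)>1$ for $z>0$.

\begin{lemma}\label{compression}
If some edge of $H$ in direction $i$ has positive defect, then
\[
E(C_iv)+E(D_iv)<2E(v).
\]
\end{lemma}

\begin{proof}
We divide the terms of $E(C_iv)+E(D_iv)-2E(v)$ into groups.

First, for each $x$ with $i\notin x$, group together the terms of the vertices $x$ and $x+i$ and of the edge between them. If $\delta(x)=0$, this group contributes nothing. Suppose that $\delta=\delta(x)>0$, so that $v(x)-v(x+i)=2-\delta$. The two vertices contribute
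\[
\tfrac12\bigl[(v(x)+\delta)^2-v(x)^2\bigr]+\tfrac12\bigl[(v(x+i)-\delta)^2-v(x+i)^2\bigr]
=\delta(2-\delta)+\delta^2=2\delta.
\]
After either compression the edge has defect $0$, so it contributes $2(\psi(0)-\psi(\delta))$, which is less than $-2\delta$. Hence the group has negative sum. By hypothesis there is at least one group of this kind.

The remaining edges fall into pairs, consisting of a \emph{lower edge} $(x,x+j)$ and an \emph{upper edge} $(x+i,x+i+j)$, where $j\neq i$ and $i,j\notin x$. Let their defects be $\alpha$ and $\beta$ respectively, and put $z=\delta(x+j)-\delta(x)$. Then $D_i$ changes $\alpha$ to $\alpha+z$ and fixes $\beta$, while $C_i$ changes $\beta$ to $\beta-z$ and fixes $\alpha$. So the lower edge contributes $\psi(\alpha+z)-\psi(\alpha)$ if it is in $H$, and the upper edge contributes $\psi(\beta-z)-\psi(\beta)$ if it is in $H$. We claim that the total is at most $0$.

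Since $\psi$ is increasing, there are only two cases in which an edge can make a positive contribution. In the first, $z>0$ and the lower edge is in $H$. Then $\delta(x+j)>0$, so $H$ contains the path $x,\,x+j,\,x+i+j$. In the second, $z<0$ and the upper edge is in $H$. Then $\delta(x)>0$, so $H$ contains the path $x,\,x+i,\,x+i+j$. As $H$ is closed, in both cases it contains the whole square.

Now let $a=e_v(x,x+i)$ and $b=e_v(x+j,x+i+j)$. The two paths of the square have the same total defect, so $\beta-\alpha=b-a$. Also $z=\max\{b,0\}-\max\{a,0\}$, which lies between $0$ and $b-a$. Therefore $\alpha+z$ and $\beta-z$ lie between $\alpha$ and $\beta$, and have sum $\alpha+\beta$. By convexity,
\[
\psi(\alpha+z)+\psi(\beta-z)\leq\psi(\alpha)+\psi(\beta),
\]
which proves the claim and the lemma.
\end{proof}

Thus at least one of the two compressions lowers the energy. We apply this to a minimiser.

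\begin{lemma}\label{edges}
Let $H$ be closed. There is a function $\phi$ from the edges of $\cube$ to $[0,1]$, vanishing outside $H$, with the following properties, where $v=\dv\phi$.
\begin{enumerate}
\item[(a)] $v(x)-v(y)\geq2$ for every $xy\in H$, with equality if $\phi(xy)>0$.
\item[(b)] In every square, the product of $\phi$ along one path equals its product along the other.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\eps>0$. The energy is continuous and at least $\frac12\sum_xv(x)^2$, so it has a minimiser $v_\eps$. By Lemma~\ref{compression}, every edge of $H$ has defect at most $0$ with respect to $v_\eps$. Define
\[
\phi_\eps(xy)=\exp\bigl(e_{v_\eps}(xy)/\eps\bigr)\qquad\text{for }xy\in H,
\]
and let $\phi_\eps=0$ on all other edges. Then $0\leq\phi_\eps\leq1$. The partial derivative of $E$ with respect to $v(x)$, evaluated at $v_\eps$, is $v_\eps(x)-\phi_\eps^+(x)+\phi_\eps^-(x)$. This vanishes, so $v_\eps=\dv\phi_\eps$.

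The function $\phi_\eps$ satisfies (b). Indeed, if a square lies in $H$ then its two paths have the same total defect. If it does not, then neither path lies in $H$, and both products are $0$.

By compactness, $\phi_\eps$ converges to some $\phi$ along a sequence of values $\eps\to0$, and then $v_\eps\to v=\dv\phi$. Property (b) and the inequality in (a) pass to the limit. Finally, if $\phi(xy)>0$ then $e_{v_\eps}(xy)=\eps\log\phi_\eps(xy)\to0$, which gives the equality in (a).
\end{proof}

\subsection{Vertex capacities}

No further optimisation is needed, as the function we have just found already has small sums at the vertices.

\begin{lemma}\label{vertices}
Let $\phi$ and $v$ be as in Lemma~\ref{edges}, and let $V=\max_x|v(x)|$. Then $\phi^+(x),\phi^-(x)\leq(V+1)^2/4$ for every vertex $x$.
\end{lemma}

\begin{proof}
Since $v=\phi^+-\phi^-$, we may define
\[
P(x)=\phi^+(x)+\tfrac14\bigl(v(x)-1\bigr)^2=\phi^-(x)+\tfrac14\bigl(v(x)+1\bigr)^2 .
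\]
It is enough to show that $P\leq(V+1)^2/4$. If $\phi(yz)>0$ then $v(y)-1=v(z)+1$ by (a), and so
\begin{equation}\label{step}
P(z)-P(y)=\phi^-(z)-\phi^+(y).
\end{equation}

Let $x$ be a vertex at which $P$ is largest, and write $I=\phi^-(x)$ and $O=\phi^+(x)$. If $I=0$ or $O=0$, then one of the two formulas for $P(x)$ gives the required bound. We suppose that both are positive and find a contradiction.

Let $i$ range over the elements of $x$ for which $a_i=\phi(x-i,x)$ is positive, and let $j$ range over the elements outside $x$ for which $b_j=\phi(x,x+j)$ is positive. Thus $\sum_ia_i=I$ and $\sum_jb_j=O$. By \eqref{step} and the choice of $x$,
\[
\phi^+(x-i)\leq I\qquad\text{and}\qquad\phi^-(x+j)\leq O.
\]
Consider the other path from $x-i$ to $x+j$, and put
\[
c_{ij}=\phi(x-i,\,x-i+j),\qquad d_{ij}=\phi(x-i+j,\,x+j).
\]
By (b), we have $c_{ij}d_{ij}=a_ib_j$. For fixed $i$, the edges $(x-i,x-i+j)$ are distinct from one another and from $(x-i,x)$, and all of them leave $x-i$. The corresponding statement holds for edges entering $x+j$. Hence
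\[
\sum_jc_{ij}\leq\phi^+(x-i)-a_i<I,\qquad \sum_id_{ij}\leq\phi^-(x+j)-b_j<O.
\]
The Cauchy--Schwarz inequality now gives
\[
IO=\sum_{i,j}a_ib_j=\sum_{i,j}\sqrt{a_ic_{ij}}\sqrt{b_jd_{ij}}
\leq\Bigl(\sum_{i,j}a_ic_{ij}\Bigr)^{1/2}\Bigl(\sum_{i,j}b_jd_{ij}\Bigr)^{1/2}<IO,
\]
which is the desired contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{flow}]
Let $H$ be the set of tight edges, which is closed by Observation~\ref{closed}, and take $\phi$ and $v$ from Lemma~\ref{edges}. Then (i) and (ii) hold. By Lemma~\ref{vertices}, to prove (iii) it suffices to show that $|v|\leq2r$.

Let $X$ be a component of the undirected graph on $\PP[n]$ formed by the edges with $\phi>0$. Along each such edge, $u$ drops by exactly $1$ and $v$ drops by exactly $2$. So $v-2u$ is constant on $X$, and any two values of $u$ on $X$ differ by an integer. This integer is at most $r$, since $u$ takes values in $[0,r+\frac12]$. Hence any two values of $v$ on $X$ differ by at most $2r$. Since $v=\dv\phi$ sums to zero over $X$, we have $|v|\leq2r$ on $X$.
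\end{proof}

\subsection{From matchings to paths}

We need two standard facts about bipartite matchings. The first is Egerv\'ary's theorem (see \cite[Chapter~17]{Sch}): in a bipartite graph with real edge weights $w$, the largest weight of a matching equals the least value of $\sum_xq(x)$, taken over non-negative functions $q$ on the vertices such that $q(s)+q(t)\geq w(s,t)$ for every edge $st$. The second is the following.

\begin{lemma}\label{marginal}
The marginal lengths satisfy $1\leq\ell_1\leq\ell_2\leq\dots\leq\ell_\mu\leq n$.
\end{lemma}

\begin{proof}
Clearly $\ell_1\geq1$. For $1\leq k<\mu$, take shortest matchings of sizes $k-1$ and $k+1$. Their symmetric difference has a component that is a path with one more pair from the second than from the first. Exchanging the pairs of this path gives two matchings of size $k$ with the same combined length. Hence $2L_k\leq L_{k-1}+L_{k+1}$, that is, $\ell_k\leq\ell_{k+1}$.

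The length of a matching is $\sum|t|-\sum|s|$, so it depends only on the vertices covered. Enlarging a shortest matching of size $\mu-1$ along an augmenting path adds one vertex of $A$ and one of $A^c$ to those covered. This increases the length by at most $n$, so $\ell_\mu\leq n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $\rho=r+\frac12$, and give each violating pair $(s,t)$ the weight $\rho-|t\setminus s|$. The largest weight of a matching of size $k$ is $\sum_{i\leq k}(\rho-\ell_i)$. By Lemma~\ref{marginal}, this is greatest when $k$ is the number of marginal lengths that are at most $r$. So there is a matching $M$ of largest weight whose length is $\Lambda=\Lambda(r)$. By Egerv\'ary's theorem, there is $q:\PP[n]\to[0,\infty)$ with
\[
\sum_xq(x)=\rho|M|-\Lambda
\]
and $q(s)+q(t)\geq\rho-|t\setminus s|$ for every violating pair $(s,t)$.

Define
\[
u(x)=\max\Bigl(\{0\}\cup\bigl\{\rho-q(s)-|x\setminus s|:\ s\in A,\ s\subseteq x\bigr\}\Bigr).
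\]
Then $0\leq u\leq\rho$. Passing from $x$ to $x+i$ lowers each term in the maximum by at most $1$, and may add new terms, so $u$ is admissible. Furthermore, $u(s)\geq\rho-q(s)$ for $s\in A$, and $u(t)\leq q(t)$ for $t\notin A$. Thus, writing
\[
K(f)=\sum_{s\in A}\bigl(\rho-f(s)\bigr)+\sum_{t\notin A}f(t)
\]
for a function $f$ on $\PP[n]$, we have
\begin{equation}\label{upper}
K(u)\leq\rho|M|-\Lambda.
\end{equation}

Apply Theorem~\ref{flow} to $u$, and let $v=\dv\phi$. Consider $u'=u-\eta v$, where $\eta>0$ is sufficiently small. We claim that
\begin{equation}\label{perturbed}
0\leq u'\leq\rho\qquad\text{and}\qquad u'(x)-u'(y)\leq1-2\eta\quad\text{for every edge }xy.
\end{equation}
The second assertion holds on tight edges by (i), and on the other edges because $\eta$ is small. For the first, we need only check the vertices where $u$ is $0$ or $\rho$. If $u(x)=\rho$ then no tight edge enters $x$, so $v(x)\geq0$. If $u(x)=0$ then no tight edge leaves $x$, so $v(x)\leq0$. This proves \eqref{perturbed}.

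By \eqref{perturbed}, every term of $K(u')$ is non-negative, and $u'(s)-u'(t)\leq(1-2\eta)|t\setminus s|$ whenever $s\subset t$. Keeping only the vertices covered by $M$, we obtain
\begin{equation}\label{lower}
K(u')\geq\sum_{(s,t)\in M}\bigl(\rho-u'(s)+u'(t)\bigr)\geq\rho|M|-(1-2\eta)\Lambda.
\end{equation}
Since $v$ sums to zero over the cube, \eqref{upper} and \eqref{lower} give
\[
2\eta\Lambda\leq K(u')-K(u)=\eta\sum_{s\in A}v(s)-\eta\sum_{t\notin A}v(t)=2\eta\sum_{s\in A}v(s).
\]
The last sum is the total of $\phi$ over the edges leaving $A$, less its total over the edges entering $A$. Therefore
\[
\sum_{xy\in\bd(A)}\phi(xy)\geq\Lambda.
\]
Regard each edge $xy\in\bd(A)$ as a path of weight $\phi(xy)$. By (ii), each edge carries weight at most $1$. A vertex $x$ carries at most $\phi^+(x)$ if $x\in A$, and at most $\phi^-(x)$ otherwise, and by (iii) these are at most $\rho^2$. Hence $p(A,\rho^2)\geq\Lambda$.

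The last assertion of the theorem is trivial for $r=1$. For $r\geq2$ it follows from $p(A,r^2)\geq p(A,(r-\frac12)^2)\geq\Lambda(r-1)$ and integrality.
\end{proof}

\section{Counterexamples and Consequences}

In this section we construct the sets of Theorem~\ref{counter}, and then deduce the remaining results from Theorem~\ref{main}.

\subsection{The counterexamples}

For positive integers $m$ and $N\geq2m-1$, let
\[
B_m=\bigl\{x\subseteq[N]:\ |x\cap[2m-1]|<m\bigr\}.
\]
The edges of $\bd(B_m)$ form an $m$-regular bipartite graph with $\beta_m2^{N-1}$ vertices on each side, where $\beta_m=2\cdot4^{-m}\binom{2m}{m}$. The usual estimates for the central binomial coefficient give
\begin{equation}\label{beta}
1/\sqrt m\leq\beta_m\leq2/\sqrt m.
\end{equation}

Take a symmetric chain decomposition of $\PP[2m-1]$, and pair each set with its mirror image in its chain, keeping the other coordinates fixed. This is a matching for $B_m$ that covers every vertex, so $\mu(B_m)=2^{N-1}$. It has $2^{N-2m+1}\binom{2m-1}{m+i}$ pairs of length $2i+1$, for $0\leq i<m$. The identity
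\[
(2i+1)\binom{2m-1}{m+i}=(m+i)\binom{2m-1}{m+i}-(m+i+1)\binom{2m-1}{m+i+1}
\]
shows that its length is $m\beta_m2^{N-1}=|\bd(B_m)|$. Every matching that covers all the vertices has this same length.

These sets already show that Theorem~\ref{main} is sharp. Take $N=2m-1$. The $k$ shortest pairs of our matching use $k$ of the largest sets in $B_m$ and $k$ of the smallest sets outside it, so they form a shortest matching of size $k$. The marginal lengths are therefore the lengths of its pairs. For $r\geq2m-1$ we get $\Lambda(r)=|\bd(B_m)|$, so equality holds in Theorem~\ref{main}. If instead $r$ is a fixed odd number and $m\to\infty$, then
\[
\Lambda(r)=\sum_{0\leq i<(r+1)/2}(2i+1)\binom{2m-1}{m+i}=\Bigl(\frac{(r+1)^2}{4}-o(1)\Bigr)\binom{2m-1}{m},
\]
whereas $p(B_m,c)\leq c\binom{2m-1}{m}$. So the capacity cannot be lowered below $(r+1)^2/4$.

We now place several of these sets side by side, in such a way that they do not interact.

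\begin{lemma}\label{blocks}
Let $a_1,\dots,a_J$ be positive integers, let $N=2\max_ja_j^2-1$, and let $n=N+J$. There is a set $A\subseteq\PP[n]$ with $\mu=J2^{N-1}$ such that
\[
\frac1J\sum_ja_j\leq\sigma\leq\frac2J\sum_ja_j
\qquad\text{and}\qquad
p(A,c)\leq\frac{2\mu}{J}\sum_j\min\Bigl\{a_j,\frac{c}{a_j}\Bigr\}
\]
for every $c>0$.
\end{lemma}

\begin{proof}
Let $Z=\{N+1,\dots,N+J\}$, and call $\{x:x\cap Z=\{N+j\}\}$ the $j$th \emph{block}. Let $A$ contain every $x$ with $|x\cap Z|\geq2$ and no $x$ with $x\cap Z=\emptyset$. A vertex $x$ of the $j$th block belongs to $A$ if and only if $x\cap[N]\in B_{a_j^2}$.

If $(s,t)$ is a violating pair, then $1\leq|s\cap Z|\leq|t\cap Z|\leq1$, so $s$ and $t$ lie in the same block. The largest matchings are therefore the unions of one perfect matching from each block. This gives the value of $\mu$, and \eqref{beta} gives the bounds on $\sigma$.

Every directed path from $A$ to $A^c$ contains an edge of $\bd(A)$, and this edge lies in some block. By \eqref{beta}, the $j$th block contains at most $2a_j2^{N-1}$ such edges, and they have at most $2\cdot2^{N-1}/a_j$ lower ends. So the paths that use one of them have total weight at most $2\cdot2^{N-1}\min\{a_j,c/a_j\}$. Summing over $j$ completes the proof.
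\end{proof}

\begin{proof}[Proof of Theorem~\ref{counter}]
For (a), let $J\geq2$, and apply Lemma~\ref{blocks} with $a_1=\dots=a_{J-1}=1$ and $a_J=J^3$. Then $J^2\leq\sigma\leq3J^2$ and $n\leq8J^6$, so $\sigma\geq n^{1/3}/2$. Also
\[
p(A,\sigma^2)\leq\frac{2\mu}{J}\Bigl(J-1+\frac{9J^4}{J^3}\Bigr)\leq20\mu.
\]

For (b), take $a_j=2^{j-1}$ for $1\leq j\leq J$, so that $n\leq4^J$. For every $r>0$,
\[
\sum_j\min\Bigl\{a_j,\frac{r^2}{a_j}\Bigr\}=\sum_{a_j\leq r}a_j+\sum_{a_j>r}\frac{r^2}{a_j}\leq4r.
\]
Hence $p(A,r^2)\leq8r\mu/J\leq16r\mu/\log_2n$.
\end{proof}

\subsection{Consequences of the main theorem}

\begin{proof}[Proof of Corollary~\ref{repair}]
For any real $\lambda\geq1$, we have $(\lfloor2\lambda\rfloor+\frac12)^2\leq25\lambda^2/4$. So Theorem~\ref{main} and \eqref{scaling} give
\begin{equation}\label{rounded}
p(A,\lambda^2)\geq\tfrac{4}{25}\Lambda(\lfloor2\lambda\rfloor).
\end{equation}
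The marginal lengths greater than $2\tau$ have sum at most $\sum_k\ell_k^2/(2\tau)=\sigma\mu/2$, and so $\Lambda(\lfloor2\tau\rfloor)\geq\sigma\mu/2$. At least half of the marginal lengths are at most $2\sigma$, and so $\Lambda(\lfloor2\sigma\rfloor)\geq\mu/2$. The first two claims now follow from \eqref{rounded}.

By Lemma~\ref{marginal}, the marginal lengths lie in at most $\log_2(2n)$ of the intervals $[2^{j-1},2^j)$. One of these intervals contains at least $\mu/\log_2(2n)$ of them. For the corresponding $r=2^j$, Theorem~\ref{main} gives $p(A,r^2)\geq\Lambda(r-1)\geq r\mu/(2\log_2(2n))$.
\end{proof}

Theorem~\ref{counter}(b) shows that using only one value of $r$ can cost a logarithmic factor. Using all of them together avoids this loss.

\begin{proof}[Proof of Theorem~\ref{talagrand}]
Take a flow of value $p(A,c)$, and choose an edge of $\bd(A)$ on each of its paths. The paths whose chosen edge is assigned to $x$ weigh at most $d(x)$ by the edge capacities, and at most $c$ by the capacity of $x$. Thus Theorem~\ref{main} gives
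\[
\Lambda(r)\leq\sum_x\min\bigl\{d(x),(r+\tfrac12)^2\bigr\}
\]
for every positive integer $r$. Since $\sum_{r\geq\ell}\frac{1}{r(r+1)}=\frac1\ell$, it follows that
\[
\mu=\sum_{r\geq1}\frac{\Lambda(r)}{r(r+1)}\leq\sum_xG(d(x)),
\qquad\text{where}\quad
G(d)=\sum_{r\geq1}\frac{\min\{d,(r+\frac12)^2\}}{r(r+1)}.
\]
It remains to check that $G(d)\leq2\sqrt d$ for every non-negative integer $d$. We have $G(0)=0$ and $G(1)=1$. For $d\geq2$, put $R=\lceil\sqrt d\,\rceil\geq2$. Then
\begin{align*}
G(d)&\leq\sum_{r=1}^{R-1}\Bigl(1+\frac{1}{4r(r+1)}\Bigr)+\sum_{r\geq R}\frac{d}{r(r+1)}\\
&\leq R-\frac34+\frac dR
=2\sqrt d-\frac34+\frac{(R-\sqrt d)^2}{R}<2\sqrt d,
\end{align*}
as required.
\end{proof}

\end{document}
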